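\documentclass[11pt,a4paper]{article}
\usepackage[margin=2.7cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem*{theoremA}{Theorem A}
\newtheorem*{theoremB}{Theorem B}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\renewcommand{\P}{\mathbb P}
\newcommand{\E}{\mathbb E}
\newcommand{\T}{\mathbb T}
\newcommand{\1}{\mathbf 1}
\newcommand{\br}{\operatorname{br}}
\newcommand{\bloop}{\beta_c^{\mathsf{loop}}}
\newcommand{\blink}{\beta_c^{\mathsf{link}}}

\title{Loop vs.\ Bernoulli percolation on arbitrary trees:\\ a dichotomy and the size of the gap}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

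\begin{abstract}
We consider the random loop model with crosses and bars, which includes the random interchange process, on an arbitrary infinite locally finite tree. We prove that the threshold for infinite loops is strictly larger than the threshold for percolation of occupied edges if and only if the boundary of the tree has finite positive dimension. This solves a problem of Klippel, Lees and M\"onch, for every proportion of crosses and with no regularity assumption. If the dimension is infinite, then infinite loops occur at every positive intensity. Among trees with branching number $m\to\infty$, we determine the smallest possible gap between the thresholds asymptotically, and the largest up to a constant factor. The main tool is a lower bound, uniform over all finite trees, on the probability that two given times at one vertex lie on the same loop.
\end{abstract}

\section{Introduction}

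In the random interchange process, which goes back to Harris \cite{Harris}, the edges of a graph carry Poisson processes of intensity $\beta$ on the unit time interval, and each Poisson point transposes the contents of the two ends of its edge. T\'oth \cite{Toth} used the cycles of the resulting permutation to study the quantum Heisenberg ferromagnet. Ueltschi \cite{Ueltschi} combined this representation with that of Aizenman and Nachtergaele \cite{AN} for the antiferromagnet. In his \emph{random loop model} each Poisson point, or \emph{link}, is a cross with probability $u$ and a bar otherwise, and cycles are replaced by loops in space-time.

A loop can only use edges that carry a link. These edges form Bernoulli percolation with parameter $1-e^{-\beta}$, so the critical intensities satisfy $\bloop\geq\blink$. On the complete graph the two thresholds agree asymptotically, by a theorem of Schramm \cite{Schramm}. On graphs of bounded degree with $\blink<\infty$ they differ for $u>0$, as shown by M\"uhlbacher \cite{Muhl} and quantified by Betz, Klippel and Kraft \cite{BKK}.

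For regular trees, infinite loops were found by Angel \cite{Angel} and Hammond \cite{Hammond}, and the transition was analysed in detail in \cite{BU,HH,BELR}. Galton--Watson trees were first treated in \cite{BEL}. Klippel, Lees and M\"onch \cite{KLM1} proved $\bloop>\blink$ for supercritical Galton--Watson trees of finite mean, and for deterministic trees under a hypothesis that provides enough vertices of moderate degree along most rays. In \cite{KLM2} they showed that for $u=1$ a Galton--Watson tree of infinite mean has infinite loops at all sufficiently small $\beta$, so that both thresholds vanish. The following question is posed in \cite{KLM1}, where additional regularity assumptions are allowed for.

\medskip
\noindent\textbf{Problem.} \emph{Is it true, for every $u\in[0,1]$, that the two thresholds of a tree differ exactly when its boundary has finite positive dimension?}
\medskip

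We prove the following two statements, which are Theorems~A and~B below.

\smallskip
\noindent\emph{The answer is yes, for every infinite locally finite tree.}

\smallskip
\noindent\emph{Among trees of large branching number $m$, the smallest gap between the thresholds is asymptotic to $\big(\frac13u^2+\frac16(1-u)^2\big)m^{-2}$, and the largest is of order $m^{-1}$.}
\smallskip

The difficulty in both directions is that the branching number does not control degrees. Finite trees of any size may be attached to every vertex without changing it, and they do change the loops. All our estimates are therefore uniform in what is attached to a path.

For the strict inequality we use an alternative. Suppose that the trees attached at two adjacent vertices of a path break one of the two time circles into several substantial loops. Then a loop arriving along the path may miss the next link. If instead each circle is dominated by one loop, then a doubly occupied edge between them may turn the arriving loop back. Doubly occupied edges are also the obstacle used in \cite{Muhl,BKK,KLM1}, but there the probability of the obstacle vanishes as the degrees grow.

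For the existence of infinite loops we must show that attached trees cannot break a circle into very small pieces only. Theorem~\ref{thm:two} states that two given times at one vertex are on the same loop with probability at least a constant that does not depend on the tree. Its proof shows that a very small lower bound at the children of a vertex improves by a factor close to $\pi/2$ at the vertex itself.

\paragraph{Outline of the remaining sections.}
Section~\ref{sec:model} contains the definitions and the main results. Section~\ref{sec:block} gives a criterion for the absence of infinite loops. Section~\ref{sec:two} proves the uniform connection bound, and Section~\ref{sec:flow} gives a criterion for the presence of infinite loops. Theorems~A and~B are proved in Section~\ref{sec:proofs}.

\section{Model and main results}\label{sec:model}

Let $T$ be a locally finite tree with root $o$, let $\T=\mathbb R/\mathbb Z$, and fix $\beta>0$ and $u\in[0,1]$. Each edge carries an independent Poisson process of links on $\T$ with intensity $\beta$. Each link is independently a \emph{cross} with probability $u$ and a \emph{bar} otherwise. A link on $\{x,y\}$ at time $t$ has the \emph{endpoints} $(x,t)$ and $(y,t)$.

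A trajectory moves along a circle $\{x\}\times\T$ until it meets an endpoint, and then jumps to the other endpoint of that link. It keeps its time direction at a cross and reverses it at a bar. The maximal trajectories are the \emph{loops}, and $L_o$ is the loop through $(o,0)$. As in \cite{KLM2}, a loop is \emph{infinite} if it visits infinitely many vertices. This is the appropriate notion for unbounded degrees, where a trajectory may make infinitely many jumps in finite time. We set
\[
\bloop(T)=\inf\{\beta>0:\P(L_o\text{ is infinite})>0\},
\]
with $\inf\emptyset=\infty$. The threshold $\blink(T)$ is defined in the same way for the cluster of $o$ formed by the edges with at least one link. We abbreviate
\[
p=1-e^{-\beta},\qquad w=\beta e^{-\beta},\qquad \gamma=\gamma(u)=\tfrac13u^2+\tfrac16(1-u)^2 .
\]

Write $|x|$ for the distance from $o$ to $x$, and $e_x$ for the edge from $x$ to its parent. A \emph{cutset} is a finite set $\Pi$ of vertices, none an ancestor of another, that meets every infinite self-avoiding path from $o$. The \emph{branching number} of an infinite tree is
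\[
\br(T)=\sup\Big\{\lambda\geq1:\inf_\Pi\sum_{x\in\Pi}\lambda^{-|x|}>0\Big\}.
\]
We use the following results of Lyons \cite{Lyons90}; see also \cite[Chapters 1, 3 and 5]{LP}. The boundary of $T$ has Hausdorff dimension $\log\br(T)$. The critical probability for bond percolation is $1/\br(T)$, so
\begin{equation}\label{eq:link}
\blink(T)=-\log\big(1-1/\br(T)\big).
\end{equation}
For $1\le\lambda<\br(T)$ there is a unit flow $\theta$ from $o$ to infinity such that the flow through $x$ satisfies $\theta(x)\leq C\lambda^{-|x|}$ for some constant $C$.

\begin{theoremA}
Let $u\in[0,1]$ and let $T$ be an infinite locally finite tree. Then
\[
\bloop(T)>\blink(T)\quad\text{if and only if}\quad 1<\br(T)<\infty .
\]
More precisely, the following hold.
\begin{enumerate}
\item[(i)] If $\big(p^3-\frac1{128}\min(\beta,1)\,w^3\big)\br(T)^3<1$, then $L_o$ is almost surely finite.
\item[(ii)] For every $B<\infty$ there is $C(B)<\infty$, independent of $T$ and $u$, such that $L_o$ is infinite with positive probability whenever $\beta\leq B$ and $\beta\br(T)>C(B)$.
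\end{enumerate}
In particular, if $\br(T)=\infty$, then $L_o$ is infinite with positive probability for every $\beta>0$.
\end{theoremA}

A Galton--Watson tree of mean $m\in(1,\infty]$ has branching number $m$ almost surely on survival \cite[Corollary 5.10]{LP}. Theorem~A therefore contains \cite[Theorem A]{KLM1}. It also extends the theorem of \cite{KLM2} from $u=1$ and small $\beta$ to all parameters.

\begin{corollary}
Let $T$ be a locally finite Galton--Watson tree of infinite mean, conditioned on survival. For almost every $T$, the loop $L_o$ is infinite with positive probability for all $u\in[0,1]$ and all $\beta>0$.
\end{corollary}

Our second result concerns the size of the gap. Let $\underline\Delta(m)$ and $\overline\Delta(m)$ be the infimum and the supremum of $\bloop(T)-\blink(T)$ over all locally finite trees with $\br(T)=m$.

\begin{theoremB}
As $m\to\infty$, uniformly in $u\in[0,1]$,
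\[
\underline\Delta(m)=\frac{\gamma(u)+o(1)}{m^2}.
\]
Moreover, there are absolute constants $0<c_0<C_0<\infty$ such that $c_0/m\leq\overline\Delta(m)\leq C_0/m$ for all large $m$.
\end{theoremB}

For the $m$-ary tree, Bj\"ornberg and Ueltschi \cite[Theorem 1.1]{BU} determined $\bloop$ to second order, and their formula gives the gap $\big(\frac12u^2+\frac13(1-u)^2+o(1)\big)m^{-2}$. Regular trees are thus not extremal. The infimum is approached by trees in which long unbranched paths alternate with vertices of very large degree.

\begin{remark}
We do not obtain an explicit value for $C(B)$. Theorem~A shows that $\bloop(T)<\infty$ once $\br(T)$ exceeds an absolute constant. Whether $\br(T)>1$ suffices for this remains open.
\end{remark}

\section{Blocking along a path}\label{sec:block}

We first fix some terminology on a finite tree $H$ with a distinguished vertex $v$. For $a,b\in\T$ we write $a\Leftrightarrow b$ if $(v,a)$ and $(v,b)$ are on the same loop. The \emph{trace} of the loop through $(v,a)$ is $\Gamma_a=\{t:a\Leftrightarrow t\}$, and its \emph{mass} $Y_a$ is the Lebesgue measure of $\Gamma_a$. Following the loop identifies $\Gamma_a$ with a circle of circumference $Y_a$. \emph{Distance along a loop} always refers to this circle. The model is invariant under rotations of $\T$, so
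\[
\bar\kappa(H,v):=\E Y_a=\int_\T\P(a\Leftrightarrow t)\,dt
\]
does not depend on $a$.

Adding links cuts the loops at the new endpoints and reconnects the pieces. This has the following standard consequences.
\begin{enumerate}
\item[(S1)] A loop containing no new endpoint is unchanged. An arc containing no new endpoint remains within one loop. So does a whole loop containing just one new endpoint.
\item[(S2)] A link between two different loops merges them. In particular, the only link on an edge of a tree merges one loop from each side of the edge (cf.\ the monolinks of \cite{BU}).
\item[(S3)] Add two links, at times $t_1$ and $t_2$, to an empty edge, and suppose that both join a loop $L$ on one side to a loop $L'$ on the other. Orient these loops, and let $\sigma(t),\sigma'(t)\in\{\pm1\}$ be their time directions at the two ends of the edge. Put $\chi_j=\varepsilon_j\sigma(t_j)\sigma'(t_j)$, where $\varepsilon_j=1$ for a cross and $\varepsilon_j=-1$ for a bar. If $\chi_1\neq\chi_2$, the result is one loop. If $\chi_1=\chi_2$, the result is two loops, each made of one arc of $L$ and one arc of $L'$. The arc of $L$ from $t_1$ to $t_2$ is joined to the arc of $L'$ from $t_2$ to $t_1$ when $\chi_1=1$, and to the arc from $t_1$ to $t_2$ when $\chi_1=-1$.
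\end{enumerate}
To check (S3), note that a link with $\chi_j=1$ connects incoming to outgoing strands, while a link with $\chi_j=-1$ connects incoming to incoming strands.

Call $v$ \emph{plain} if every edge at $v$ carries at most one link. By (S2), a single loop then covers $\{v\}\times\T$ in the order of time.

\begin{definition}
A \emph{block} of length $\ell\geq2$ in a finite tree is a self-avoiding path $v_0,\dots,v_\ell$. For $0<i<\ell$, the \emph{side tree} $S_i$ is the component of $v_i$ after the edges of the block are deleted, and we put $\bar\kappa_i=\bar\kappa(S_i,v_i)$. The \emph{interior} of the block is the component of $v_1$ after only its first and last edges are deleted.

The block is \emph{closed} if one of its edges carries no link. It is also closed if its first and last edges carry exactly one link each, and the inner endpoints of these two links lie on different loops of the configuration restricted to the interior. Otherwise it is \emph{open}.
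\end{definition}

By (S2), no loop visits both ends of a closed block. By (S2) and rotation invariance,
\begin{equation}\label{eq:single}
\P(\text{block open}\mid\text{each of its edges carries one link})=\bar\kappa_1\cdots\bar\kappa_{\ell-1}.
\end{equation}
For a cutset $\Pi$, let $T_\Pi$ be the finite tree obtained by deleting all strict descendants of $\Pi$. Up to its first visit to $\Pi$, a trajectory from $(o,0)$ only sees links of $T_\Pi$. Hence
\begin{equation}\label{eq:trunc}
\P_T(L_o\text{ visits }\Pi)=\P_{T_\Pi}(L_o\text{ visits }\Pi).
\end{equation}

\begin{proposition}\label{prop:absence}
Suppose that, for every cutset $\Pi$, every block of length $\ell$ on a path from $o$ to $\Pi$ is open in $T_\Pi$ with probability at most $\Theta$. If $\Theta\br(T)^\ell<1$, then $L_o$ is almost surely finite.
\end{proposition}

\begin{proof}
Choose $\lambda>\br(T)$ with $\Theta\leq\lambda^{-\ell}$. The path from $o$ to $x\in\Pi$ contains $\lfloor|x|/\ell\rfloor$ consecutive blocks. Their states depend on disjoint sets of edges, and all of them are open if $L_o$ visits $x$. An infinite $L_o$ visits $\Pi$, so \eqref{eq:trunc} gives
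\[
\P(L_o\text{ is infinite})\leq\lambda^\ell\sum_{x\in\Pi}\lambda^{-|x|}.
\]
The infimum of the right-hand side over $\Pi$ is zero.
\end{proof}

\begin{lemma}\label{lem:three}
Consider a block of length three in any finite tree.
\begin{enumerate}
\item[(a)] It is open with probability at most $p^3-\frac1{128}\min(\beta,1)\,w^3$.
\item[(b)] Given that its edges carry $1,2,1$ links and that $v_1,v_2$ are plain in their side trees, it is closed with probability $2\gamma$.
\end{enumerate}
\end{lemma}

\begin{proof}
Condition on the link numbers $1,2,1$. Let $s$ and $s'$ be the times of the outer links, and $t_1,t_2$ those of the middle links. These four times are independent and uniform.

For (b), which is the two-link calculation of \cite{BU}, orient both loops upwards. The length $\alpha$ of the arc from $t_1$ to $t_2$ is uniform on $[0,1]$. By (S3), the block is closed with probability $\E[\alpha^2+(1-\alpha)^2]=2/3$ for two crosses, $\E[2\alpha(1-\alpha)]=1/3$ for two bars, and $0$ for one link of each type. The average of these is $2\gamma$.

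For (a), put $\delta=\max(1-\bar\kappa_1,1-\bar\kappa_2)$, and condition also on the configurations in the side trees. Orient all their loops, so that $\sigma$, $\sigma'$ and the signs $\chi_j$ are defined whatever the values of $t_1,t_2$. List the traces at $v_1$ one after another, each parametrised by distance along its loop. This defines a measure-preserving map $\phi:\T\to\T$ that sends each trace to an interval. Define $\phi'$ at $v_2$ in the same way.

The points $\phi(t_1),\phi(t_2)$ cut $\T$ into two arcs, and so do $\phi'(t_1),\phi'(t_2)$. When $\chi_1=\chi_2$, match the first two arcs with the second two by the rule in (S3). Let $F$ be the event that $\chi_1=\chi_2$ and that $\phi(s)$ and $\phi'(s')$ lie in arcs that are not matched.

The distance $\rho$ between $\phi(t_1)$ and $\phi(t_2)$ is uniform on $[0,1/2]$. The signs $\chi_1,\chi_2$ are independent and identically distributed, so they agree with probability at least $1/2$. Integrating over $s$ first, we get
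\[
\P(F)\geq\E[\rho;\chi_1=\chi_2]\geq\int_0^{1/4}2r\,dr=\frac1{16}.
\]
Now average over the side trees. Except with probability at most $4\delta$, the times $s,t_1,t_2$ lie in one trace at $v_1$ and the times $s',t_1,t_2$ lie in one trace at $v_2$. In that case $F$ implies that the block is closed, by (S3).

The link numbers $1,1,1$ and $1,2,1$ have probabilities $w^3$ and $w^3\beta/2$. Together with \eqref{eq:single}, this gives
\[
\P(\text{block open})\leq p^3-w^3\Big(\delta+\frac\beta2\Big(\frac1{16}-4\delta\Big)^{+}\Big).
\]
The bracket is at least $1/128$ if $\delta\geq1/128$, and at least $\beta/64$ otherwise.
\end{proof}

\section{Connection probabilities at one vertex}\label{sec:two}

\begin{theorem}\label{thm:two}
For every $B<\infty$ there is $c(B)>0$ such that
\[
\P\big((v,a)\text{ and }(v,b)\text{ lie on the same loop}\big)\geq c(B)
\]
for all $\beta\leq B$, all $u\in[0,1]$, all finite trees $H$, all vertices $v$ of $H$ and all $a,b\in\T$.
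\end{theorem}

Let $y_1,\dots,y_D$ be the neighbours of $v$, and let $H_i$ be the component of $y_i$ in $H-v$. \emph{Branch} $i$ consists of the edge $\{v,y_i\}$ and the tree $H_i$, with their link configurations. By the \emph{links of the branch} we mean only those on $\{v,y_i\}$, and we denote their number by $k_i$. To \emph{erase} a branch is to remove these links, and to \emph{attach} it is to put them back. The relevant parameter is
\[
\Lambda=\beta^2D .
\]

The first lemma says that masses are typically at least of order $\Lambda^{-1/2}$. It rests on the observation, familiar from \cite{Schramm}, that a small loop can only be split off by two nearby cuts.

\begin{lemma}\label{lem:mass}
Erase some of the branches, deciding for each by a rule that uses only that branch and its own independent randomness. In the resulting configuration, for $a,b\in\T$ and $z,z'\in[0,1)$,
\begin{align}
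\P(Y_a\leq z)&\leq\Lambda z^2/2,\label{eq:one}\\
\P(Y_a>z,\,Y_b>z')&\geq\big(1-\beta^2(z^2+z'^2)/2\big)^D\quad\text{if }\beta^2(z^2+z'^2)\leq2.\label{eq:joint}
\end{align}
The number $K$ of loops that visit $v$ satisfies $\E K\leq1+\sqrt{2\Lambda}$.
\end{lemma}

\begin{proof}
Start with all branches erased, so that $Y_a=Y_b=1$, and go through the branches in order. Suppose that attaching branch $i$ takes $Y_a$ from above $z$ to at most $z$. By (S1), the branch has at least two links in the current trace $\Gamma_a$. Let $z_1$ and $z_2$ be the distances along the loop from $a$ to the first of these links in the two directions. These two links are distinct. The arc between them remains in the loop of $a$, so $z_1+z_2\leq z$.

The links of branch $i$ form a Poisson process independent of the current configuration. The expected number of ordered pairs of distinct links with $z_1+z_2\leq z$ is $\beta^2z^2/2$. This bounds the conditional probability of such a drop at each step, whatever the erasing rule. Both \eqref{eq:one} and \eqref{eq:joint} follow.

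Finally, $K=\int_\T Y_t^{-1}dt$, so \eqref{eq:one} gives
\[
\E K\leq1+\int_0^\infty\min(\Lambda/2,z^{-2})\,dz=1+\sqrt{2\Lambda}.\qedhere
\]
\end{proof}

Here is the idea of the proof of Theorem~\ref{thm:two}. Suppose that the bound holds in each $H_i$ with a small constant $c$. Then the branches supply connections between uniformly distributed pairs of times at $v$, at rate $c\Lambda$. One such connection joins the loops of $a$ and $b$ with probability about $c\Lambda\,\E[Y_aY_b]$, and by \eqref{eq:joint} this is asymptotically at least $c\pi/2$. The approximation fails if the loops at $v$ are large, but then $a$ and $b$ are even more likely to be connected.

\begin{proof}[Proof of Theorem~\ref{thm:two}]
Suppose that the theorem fails for some $B$. For each $c$ in a sequence tending to zero, choose $H,v,a,b,\beta\leq B$ and $u$ such that
\[
q:=\P(a\Leftrightarrow b)<c,
\]
with $H$ having as few vertices as possible. All limits below, and the phrase \emph{with high probability}, refer to this sequence. Since $a\Leftrightarrow b$ whenever $v$ is plain,
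\[
q\geq\big(e^{-\beta}(1+\beta)\big)^D\geq e^{-\Lambda/2}.
\]
Hence $\Lambda\to\infty$ and $D\geq\Lambda/B^2\to\infty$.

\medskip\noindent\emph{Marks.}
Let $\kappa_i(s,t)$ be the probability that $(y_i,s)$ and $(y_i,t)$ lie on one loop of $H_i$. By minimality, $\kappa_i\geq c$. Consider a pair of links of branch $i$ whose times $s,t$ are such that $(y_i,s)$ and $(y_i,t)$ do lie on one loop of $H_i$. We \emph{mark} each such pair independently with probability $c/\kappa_i(s,t)$. Then
\begin{equation}\label{eq:mark}
\text{given the links of a branch, each pair of them is marked with probability exactly }c.
\end{equation}
A branch is \emph{marked} if it has a marked pair. It is a \emph{chord} if it is marked and has exactly two links, whose times we call the \emph{ends} of the chord. By \eqref{eq:mark}, a branch is a chord with probability $c\beta^2e^{-\beta}/2$, and given this its ends are independent and uniform. By (S2) and (S3), attaching a chord either merges the two loops containing its ends or, if they coincide, replaces that loop by one or two loops.

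Write $\omega$ for the configuration with its marks. Let $\omega^\circ$, $\omega^*$ and $\omega^{(i)}$ be obtained by erasing all chords, all marked branches, and branch $i$, respectively. The superscripts $\circ$ and $*$ indicate quantities computed in $\omega^\circ$ and $\omega^*$. The law $\P^{(i)}$ of $\omega^{(i)}$ is $\P(\,\cdot\mid k_i=0)$, so
\begin{equation}\label{eq:ac}
\P^{(i)}\leq e^B\,\P .
\end{equation}

\medskip\noindent\emph{Step 1: with $h=\max(\Lambda^{-1/2},c)$, the variables $Y_a/h$ are tight.}

Follow the loop of $\omega^\circ$ upwards from $(v,b)$ until it meets an end of a chord or closes. Let $I$ be the set of times at $v$ that it covers, and let $W$ be the measure of $I$. By (S1), $I\subseteq\Gamma_b$.

Let $E_i$ be the event that $a\not\Leftrightarrow b$ in $\omega^{(i)}$ and that branch $i$ is a chord with one end in $I(\omega^{(i)})$ and the other in $\Gamma_a(\omega^{(i)})$. On $E_i$ we have $a\Leftrightarrow b$ in $\omega$. Moreover, the first chord end met from $b$ then belongs to branch $i$, so the events $E_i$ are disjoint. With $N_0=\#\{i:k_i=0\}$, we obtain
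\begin{equation}\label{eq:first}
c>q\geq\sum_ic\beta^2e^{-\beta}\,\E^{(i)}[WY_a;a\not\Leftrightarrow b]=c\beta^2\,\E[N_0WY_a;a\not\Leftrightarrow b].
\end{equation}

Fix $\varepsilon\in(0,1)$ and put $z=\varepsilon/(\Lambda h)$. The expected number of chord ends is at most $c\Lambda$. Given $\omega^\circ$ and the set of indices of the chords, these ends are uniform. By \eqref{eq:one},
\[
\P(W\leq z)\leq\Lambda z^2/2+c\Lambda z\leq2\varepsilon .
\]
With high probability, $N_0\geq De^{-B}/2$ and $a\not\Leftrightarrow b$. For $R>0$, on the event that also $W>z$ and $Y_a>Rh$, we have $\beta^2N_0WY_a\geq\varepsilon Re^{-B}/2$. Thus \eqref{eq:first} yields
\[
\limsup\P(Y_a>Rh)\leq2\varepsilon+\frac{2e^B}{\varepsilon R}.
\]
Letting $R\to\infty$ and then $\varepsilon\to0$ proves tightness.

\medskip\noindent\emph{Step 2: $c\sqrt\Lambda$ is bounded.}

We use a peeling exploration of a uniform pairing. Such explorations are studied in \cite{BCP} and were applied to the interchange process in \cite{KLM2}. The short version below also allows for reversals of orientation.

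Suppose that $c\sqrt\Lambda\to\infty$ along a subsequence. The number $n$ of chords is binomial with mean at least $ce^{-B}\Lambda/2$, so $n/\sqrt\Lambda\to\infty$ in probability. By Lemma~\ref{lem:mass}, $K^\circ/n\to0$ and $nY_a^\circ\to\infty$ in probability. Condition on $\omega^\circ$ and on the set of indices of the chords, and assume $n\geq\max(10K^\circ,100)$.

Reveal the unordered set of the $2n$ ends. Their assignment to the chords is uniform. Given the assignment, the remaining data of the chords are independent, with laws depending only on their own ends. So if we repeatedly choose an unused end, and reveal and attach its chord, then at each step the other end is uniform among the other unused ends.

Let $X_j$ be the number of unused ends on the loop of $a$ after $j$ steps. If $X_j=0$, we stop and set $X_{j+1}=0$. Otherwise we choose the first unused end $t_j$ met by the loop going upwards from $(v,a)$. Let $j<J:=\lfloor n/10\rfloor$. There are at least $1.7n$ candidates for the partner of $t_j$, and at most $K^\circ+j\leq n/5$ loops visit $v$. There are two cases.
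\begin{itemize}
\item The partner lies on another loop, which has $k\geq1$ unused ends. Then $X_{j+1}=X_j+k-2$. At most $2n/5$ unused ends lie on loops with $k\leq2$, so this case occurs with $k\leq2$ with probability less than $1/3$. Its total contribution to the conditional expectation of $2^{-X_{j+1}}$ is at most $2^{-X_j}(\frac13\cdot2+\frac23\cdot\frac12)=2^{-X_j}$.
\item The partner lies on the loop of $a$. By (S1), $X_{j+1}\geq r$, where $r$ is the number of unused ends passed after the partner before the loop returns to $a$. Each value of $r$ corresponds to at most one partner. This case contributes at most $\sum_{r\geq0}2^{-r}/(1.7n)=2/(1.7n)$.
\end{itemize}
Since $\E2^{-X_0}=(1-Y_a^\circ/2)^{2n}$ under our conditioning, it follows that
\[
\P(X_J=0)\leq\E2^{-X_J}\leq e^{-nY_a^\circ}+\tfrac18 .
\]

Suppose that $X_J>0$. The part of the loop from $a$ to $t_j$ is not affected by later steps. Hence the loop of $a$ in $\omega$ reaches $t_0,\dots,t_{J-1}$ in turn before it closes. It reaches each $t_j$ along an arc of a loop of $\omega^\circ$ that starts at $a$ or at a different chord end and has no chord end in between. These $J$ arcs are disjoint.

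Put $\eta=10^{-3}$. Call an end \emph{crowded} if $a$ or another end lies within distance $\eta/n$ of it along a loop of $\omega^\circ$. The expected number of crowded ends is at most $2n\cdot2n\cdot2\eta/n=8\eta n$. So there are more than $n/20$ of them with probability at most $0.16$. If there are at most $n/20$ and $X_J>0$, then
\[
Y_a\geq(J-n/20)\,\eta/n\geq\eta/25 .
\]
Removing the conditioning, we get $\liminf\P(Y_a\geq\eta/25)>1/2$ along the subsequence. This contradicts Step~1, because $h\to0$.

\medskip\noindent\emph{Step 3: small loops are not split by marked branches.}

By Steps 1 and 2, $\sqrt\Lambda\,Y_a$ is tight. By rotation invariance all $Y_t$ have the same law, and $\E Y_t\to0$. Put $M=c^{-1/4}\Lambda^{-1/2}$. Then $Y_a,Y_b\leq M$ with high probability, and $c\Lambda M^2\to0$. Let $G$ be the event that
\begin{enumerate}
\item[(G1)] $a\not\Leftrightarrow b$;
\item[(G2)] $\Gamma_a^*\subseteq\Gamma_a$ and $\Gamma_b^*\subseteq\Gamma_b$;
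\item[(G3)] no marked pair has one time in $\Gamma_a^*$ and the other in $\Gamma_b^*$.
\end{enumerate}
We claim that $\P(G)\to1$. Condition (G1) fails with probability $q\to0$.

For (G2), attach the marked branches to $\omega^*$ in the order of their indices. Let $\omega_i$ consist of the unmarked branches other than $i$ and the marked branches with index less than $i$. It is independent of branch $i$, and if branch $i$ is marked, then it is attached to $\omega_i$. Let $U_i$ be the set of times within distance $M$ of $a$ along its loop in $\omega_i$. This set has measure at most $2M$. By \eqref{eq:mark}, the probability that branch $i$ is marked and has two links in $U_i$ is at most
\[
c\,(2M)^2\,\E\bigg[\binom{k_i}2^2\bigg]\leq C_B\,c\beta^2M^2,
\]
where $C_B$ depends only on $B$. Summing over $i$, we see that with high probability this happens for no $i$.

On that event, consider one attachment. If the mass of the loop of $a$ is at most $M$, then by (S1) its trace can only grow. If the mass exceeds $M$, then it still does so afterwards, by the argument in Lemma~\ref{lem:mass}. Consequently, when the final mass $Y_a$ is at most $M$, the trace grows at every step. The same holds for $b$, which proves that (G2) holds with high probability.

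In particular, $Y_a^*,Y_b^*\leq M$ with high probability. If branch $i$ is marked, then $\omega^*=(\omega^{(i)})^*$, and the latter is independent of branch $i$. By \eqref{eq:mark}, the probability that $Y_a^*,Y_b^*\leq M$ and (G3) fails is therefore at most $Dc\beta^2M^2\to0$. This proves the claim.

\medskip\noindent\emph{Step 4: $\liminf q/c\geq\pi/2$.}

Let $N$ be the number of triples $(i,s,t)$ such that
\begin{itemize}
\item $s\in\Gamma_a^*$ and $t\in\Gamma_b^*$ are the times of a marked pair of branch $i$;
\item $\omega^{(i)}\in G$;
\item the endpoints at $v$ of all links of branch $i$ lie on distinct loops of $\omega^{(i)}$.
\end{itemize}
For such a triple, add the links of branch $i$ to $\omega^{(i)}$ one by one. Each has an endpoint on a loop not touched before, so each causes a merger. By (G2), $s$ and $t$ lie on the loops of $a$ and $b$ in $\omega^{(i)}$. Since the pair is marked, $(y_i,s)$ and $(y_i,t)$ lie on one loop of $H_i$. Hence $a\Leftrightarrow b$ in $\omega$.

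There is at most one such triple. Two with different $i$ would violate (G3). Two with the same $i$ would, by (G2), violate the third condition. Therefore $q\geq\E N$.

Given a configuration, let $\xi$ be the probability that the points of an independent Poisson process of intensity $\beta$ on $\{v\}\times\T$ lie on distinct loops, none of which is the loop of $a$ or of $b$. The multivariate Mecke formula \cite[Theorem 4.4]{Last} and \eqref{eq:mark} give
\begin{equation}\label{eq:mecke}
q\geq\E N=c\beta^2\sum_{i=1}^D\E^{(i)}\big[Y_a^*Y_b^*\,\xi\,\1_G\big].
\end{equation}
Now $1-\xi\leq\beta(Y_a+Y_b)+\frac{\beta^2}2\int_\T Y_t\,dt$, and the right-hand side has expectation $o(1)$. By Step~3 and \eqref{eq:ac}, $\E^{(i)}[1-\xi\1_G]\to0$ uniformly in $i$.

Fix $R<\infty$, and apply \eqref{eq:joint} to the rule that erases branch $i$ and all marked branches. Uniformly in $i$,
\begin{align*}
\Lambda\,\E^{(i)}\big[Y_a^*Y_b^*\,\xi\,\1_G\big]
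&\geq\E^{(i)}\big[\min(\sqrt\Lambda\,Y_a^*,R)\min(\sqrt\Lambda\,Y_b^*,R)\big]-o(1)\\
&\geq\int_0^R\!\!\int_0^R\Big(1-\frac{z^2+z'^2}{2D}\Big)^Ddz\,dz'-o(1).
\end{align*}
Insert this in \eqref{eq:mecke}, use $\beta^2D=\Lambda$ and $D\to\infty$, and then let $R\to\infty$. We find
\[
\liminf\frac qc\geq\Big(\int_0^\infty e^{-z^2/2}dz\Big)^2=\frac\pi2>1,
\]
which contradicts $q<c$.
\end{proof}

For Theorem~B we also need a bound in the opposite direction.

\begin{lemma}\label{lem:split}
There is an absolute constant $c_1\in(0,1)$ such that $1-\bar\kappa(H,v)\geq c_1\min(1,\Lambda)$ for all $\beta\leq1$, all $u$ and all finite $(H,v)$.
\end{lemma}

\begin{proof}
Put $\eta=c(1)/16$, and let $a,b$ be independent uniform times. We first show that
\begin{equation}\label{eq:eta}
\P(a\not\Leftrightarrow b\mid k_i=2)\geq\eta^3\qquad\text{for each }i.
\end{equation}
Condition on the other branches, and let $t_1,t_2$ be the times of the links of branch $i$. Suppose first that all masses before attaching branch $i$ are at most $1-\eta$. Then $b,t_1,t_2\notin\Gamma_a$ with probability at least $\eta^3$, and in this case $a\not\Leftrightarrow b$ afterwards, by (S1).

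Otherwise some loop $L$ has mass greater than $1-\eta$. Orient all loops on both sides of $\{v,y_i\}$. Given the configuration in $H_i$, the pairs (loop of $H_i$ through $(y_i,t_j)$, sign $\chi_j$), for $j=1,2$, are independent and identically distributed. There are only two signs, so these pairs agree with at least half the probability that the loops agree. By Theorem~\ref{thm:two}, after averaging over $H_i$ they agree with probability at least $c(1)/2=8\eta$.

Except with probability at most $4\eta$, both $t_1$ and $t_2$ lie on $L$, at distance more than $\eta$ along it. By (S3), with probability at least $4\eta$ the loop $L$ is thus split into two loops of mass at least $\eta$. These separate $a$ from $b$ with probability at least $2\eta^2$. This proves \eqref{eq:eta}.

Assume $D\geq1$, and let $N_2=\#\{i:k_i=2\}$, a binomial variable with mean $\Lambda e^{-\beta}/2$. By \eqref{eq:eta}, $\E[N_2;a\not\Leftrightarrow b]\geq\eta^3\E N_2$. The Cauchy--Schwarz inequality gives
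\[
1-\bar\kappa(H,v)=\P(a\not\Leftrightarrow b)\geq\frac{\eta^6(\E N_2)^2}{\E N_2^2}\geq\frac{\eta^6\,\E N_2}{1+\E N_2}.\qedhere
\]
\end{proof}

\section{Flows and infinite loops}\label{sec:flow}

Edges with a single link act as renewal points, as in \cite{BU,BELR,KLM2}. We combine them with the weighted second moment method of Lyons \cite{Lyons89,Lyons90}.

Fix $\ell\geq1$, and let $T_n$ consist of the first $n\ell$ levels of $T$. Call a vertex $y$ of $T_n$ a \emph{checkpoint} if $\ell$ divides $|y|$. For a checkpoint $y\neq o$, let $\hat y$ be its ancestor at distance $\ell$. Let $Q_y$ be the tree formed by $\hat y$ and its descendants in $T_n$, with $y$ and the descendants of $y$ removed.

Let $F_y(t)$ be the event that $e_y$ carries exactly one link, at time $t_y$ say, and that its endpoint in $Q_y$ lies on the loop through $(\hat y,t)$ in the configuration restricted to $Q_y$. The probability $r_n(y)=\P(F_y(t))$ does not depend on $t$.

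\begin{proposition}\label{prop:presence}
Suppose that $r_n(y)\geq r$ for all $n$ and all checkpoints $y\neq o$ of $T_n$, and that $r\br(T)^\ell>1$. Then $L_o$ is infinite with positive probability.
\end{proposition}

\begin{proof}
Work in $T_n$ and put $t_o=0$. For a checkpoint $x$, let $A_x$ be the intersection of the events $F_y(t_{\hat y})$ over all checkpoints $y\neq o$ on the path from $o$ to $x$. By (S2), $L_o$ visits $x$ on $A_x$. The edge sets of $Q_y\cup\{e_y\}$ along this path are disjoint, so successive conditioning gives
\[
\P(A_x)=\prod_yr_n(y)\geq r^{|x|/\ell}.
\]

Let $x\neq x'$ be vertices at level $n\ell$. Let $z$ be the last checkpoint common to their paths from $o$, and let $y$ and $y'$ be the next checkpoints on these paths. Condition on all links outside the subtrees rooted at $y$ and $y'$. This determines $A_z$ and the links on $e_y$ and $e_{y'}$. The requirements in $A_x$ and $A_{x'}$ at later checkpoints are then independent, with probabilities $\P(A_x)/\P(A_y)$ and $\P(A_{x'})/\P(A_{y'})$. Hence
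\[
\P(A_x\cap A_{x'})\leq\P(A_z)\frac{\P(A_x)}{\P(A_y)}\frac{\P(A_{x'})}{\P(A_{y'})}\leq\frac{\P(A_x)\P(A_{x'})}{r^2\,\P(A_z)}.
\]
The resulting bound also holds when $x=x'=z$.

Choose $\lambda<\br(T)$ with $r\lambda^\ell>1$, and a unit flow with $\theta(x)\leq C\lambda^{-|x|}$. The variable
\[
Z_n=\sum_{|x|=n\ell}\frac{\theta(x)\1_{A_x}}{\P(A_x)}
\]
has mean one, and
\[
\E Z_n^2\leq r^{-2}\sum_{k=0}^nr^{-k}\sum_{|z|=k\ell}\theta(z)^2\leq Cr^{-2}\sum_{k\geq0}(r\lambda^\ell)^{-k}<\infty .
\]
So $\P(Z_n>0)\geq1/\E Z_n^2$ is bounded away from zero. By \eqref{eq:trunc}, the probability that $L_o$ reaches level $n\ell$ in $T$ is bounded away from zero as well. These events decrease to the event that $L_o$ is infinite.
\end{proof}

\section{Proofs of the main theorems}\label{sec:proofs}

\begin{proof}[Proof of Theorem A]
Part (i) follows from Proposition~\ref{prop:absence} and Lemma~\ref{lem:three}(a). For part (ii), take $\ell=1$ in Proposition~\ref{prop:presence}. By Theorem~\ref{thm:two},
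\[
r_n(y)=w\,\bar\kappa(Q_y,\hat y)\geq\beta e^{-B}c(B),
\]
so we may take $C(B)=e^B/c(B)$.

If $\br(T)=1$, both thresholds are infinite by \eqref{eq:link}. If $\br(T)=\infty$, both are zero by (ii). Otherwise $\blink(T)\in(0,\infty)$. For $\beta\leq\blink(T)$ we have $p\br(T)\leq1$, so the condition in (i) holds. By continuity it also holds on an interval to the right of $\blink(T)$. Hence $\bloop(T)>\blink(T)$.
\end{proof}

\begin{proof}[Proof of Theorem B]
All error terms below are uniform in $u$. By \eqref{eq:link}, a tree with $\br(T)=m$ has $\blink(T)=m^{-1}+\frac12m^{-2}+O(m^{-3})$.

\medskip\noindent\emph{Lower bound on $\underline\Delta$.}
Fix $\ell\geq3$, let $\beta\leq c_1/\ell$, and consider any block of length $\ell$. Let $D_i$ be the degree of $v_i$ in its side tree, and put $\delta=\max_i\min(1,\beta^2D_i)$. Each $v_i$ fails to be plain in its side tree with probability at most $\delta$.

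Given one link on every edge, the block is closed with probability at least $c_1\delta$, by \eqref{eq:single} and Lemma~\ref{lem:split}. Suppose instead that one of the $\ell-2$ inner edges carries two links and all other edges carry one. By (S2), the block is closed if the three-edge block centred at the double edge is closed. By Lemma~\ref{lem:three}(b), this has probability at least $2\gamma(1-2\delta)\geq2\gamma-2\delta$. Therefore
\[
\P(\text{block open})\leq p^\ell-w^\ell\big(c_1\delta+(\ell-2)\beta(\gamma-\delta)\big)\leq p^\ell-(\ell-2)\gamma\beta w^\ell=:\Theta .
\]
As $\beta\to0$,
\[
\Theta^{1/\ell}=\beta-\big(\tfrac12+(1-\tfrac2\ell)\gamma\big)\beta^2+O_\ell(\beta^3).
\]
Let $\varepsilon>0$. For large $m$ it follows that $\Theta m^\ell<1$ for all $\beta\leq m^{-1}+\big(\frac12+(1-\frac2\ell)\gamma-\varepsilon\big)m^{-2}$. Proposition~\ref{prop:absence} gives
\[
m^2\underline\Delta(m)\geq(1-\tfrac2\ell)\gamma-\varepsilon-o(1),
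\]
where $\ell$ and $\varepsilon$ are arbitrary.

\medskip\noindent\emph{Upper bound on $\underline\Delta$.}
For $m\geq2$ and $\ell\geq1$, define integers $d_k$ recursively by $d_k=\lceil m^{k\ell}/(d_1\cdots d_{k-1})\rceil$. By induction, $m^{k\ell}\leq d_1\cdots d_k\leq2m^{k\ell}$. Let $T(m,\ell)$ be the tree in which the vertices at level $(k-1)\ell$ have $d_k$ children, for $k\geq1$, and all other vertices have one child. Its $n$th level has size comparable to $m^n$. The level cutsets and the flow that splits equally at each vertex show that its branching number is $m$.

Let $\beta\leq1$ and $\ell\geq2$. We bound $r_n(y)$ from below. With probability at least $c(1)w$, the first edge on the path from $\hat y$ to $y$ carries one link and this link meets the loop of $(\hat y,0)$ in the side tree of $\hat y$. This is Theorem~\ref{thm:two}. The remaining $\ell-1$ edges form an unbranched path.

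We keep only those sequences of link numbers on these edges that are concatenations of the words $(1)$ and $(2,1)$. The word $(1)$ has probability $w$ and is always passed by the loop. The word $(2,1)$ has probability $w^2\beta/2$. By Lemma~\ref{lem:three}(b) and rotation invariance, it is passed with probability $1-2\gamma$, whatever the time of the preceding single link. Thus $r_n(y)\geq c(1)wf_{\ell-1}$, where
\[
f_0=1,\qquad f_1=w,\qquad f_j=wf_{j-1}+\big(\tfrac12-\gamma\big)\beta w^2f_{j-2}.
\]
Let $\mu\geq w$ be the positive root of $\mu^2=w\mu+(\frac12-\gamma)\beta w^2$. By induction $f_j\geq w\mu^{j-1}$, and
\[
\mu=\beta-\big(\tfrac12+\gamma\big)\beta^2+O(\beta^3).
\]
Take $\beta=m^{-1}+(\frac12+\gamma+\varepsilon)m^{-2}$ with $m$ large, so that $\mu m>1$. Then choose $\ell$ so large that $c(1)w^2\mu^{\ell-2}m^\ell>1$. Proposition~\ref{prop:presence} gives $\bloop(T(m,\ell))\leq\beta$. Hence $m^2\underline\Delta(m)\leq\gamma+\varepsilon+o(1)$.

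\medskip\noindent\emph{Bounds on $\overline\Delta$.}
By Theorem~A(ii), every tree with $\br(T)=m>C(1)$ has $\bloop(T)\leq C(1)/m$. This is the upper bound.

For the lower bound, attach $\lceil m^2\rceil+1$ leaves to every vertex of $T(m,1)$. This does not change the branching number. Let $m^{-1}\leq\beta\leq1$. In each block of length two considered in Proposition~\ref{prop:absence}, the middle vertex has degree at least $m^2\geq\beta^{-2}$ in its side tree. By \eqref{eq:single} and Lemma~\ref{lem:split}, the block is open with probability at most
\[
p^2-c_1w^2=\big(1-c_1+O(\beta)\big)\beta^2 .
\]
For large $m$, this is less than $m^{-2}$ whenever $\beta\leq(1+c_1/2)/m$, because $(1-c_1)(1+c_1/2)^2<1$. There are no infinite loops for $\beta<m^{-1}$ either, by \eqref{eq:link}. So this tree has $\bloop\geq(1+c_1/2)/m$, and $\overline\Delta(m)\geq c_1/(4m)$ for all large $m$.
\end{proof}

\end{document}
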